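\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Wd}{\mathrm{Wd}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oH}{\overline{H}}

\title{Sharp Nordhaus--Gaddum theorems for random walk on a graph:\\ the whole spectrum, Kemeny's constant, and mixing time}
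\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a graph on $n$ vertices, where $n$ is large. We prove that one of $G$ and its complement $\oG$ is connected and has all of the following properties: for every $k\geq 2$, its $k$th smallest normalized Laplacian eigenvalue is at least $k/(n-1)$; its Kemeny's constant is at most $2n-2\sqrt{2n-1}$; and its lazy random walk mixes in $O(n)$ steps. The first two bounds are attained by windmill graphs, and the second answers a question of Li, Sun and Yang. If $G$ and $\oG$ are both connected, then in the worst case the smaller Kemeny's constant is $n+((4/27)^{1/4}+o(1))n^{3/4}$ and the smaller mixing time is $\Theta(n^{3/4})$. These results rest on a spectral form of the Bollob\'as--Gy\'arf\'as problem: for every $r$, one can delete at most $2(r-1)$ vertices from $G$ or from $\oG$ and be left with algebraic connectivity at least $r(1-50\sqrt{r/n})$.
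\end{abstract}

\section{Introduction}

A graph $G$ and its complement $\oG$ cannot both be disconnected. Quantitative versions of this fact belong to the study of Nordhaus--Gaddum problems, which began with the chromatic number \cite{NG} and is surveyed in \cite{AH}. This paper concerns the version for random walk: if we may choose to walk on $G$ or on $\oG$, how slow can the better choice be?

Let $H$ be a connected graph on $n$ vertices, and let $1=\lambda_1>\lambda_2\geq\cdots\geq\lambda_n$ be the eigenvalues of the transition matrix of its random walk. We write
\[
\Gap_k(H)\;=\;1-\lambda_k \qquad\text{and}\qquad \cK(H)\;=\;\sum_{k=2}^n\frac{1}{1-\lambda_k}.
\]
Thus $\Gap_k(H)$ is the $k$th smallest normalized Laplacian eigenvalue, and $\Gap(H)=\Gap_2(H)$ is the spectral gap. The number $\cK(H)$ is \emph{Kemeny's constant}, the expected time to reach a target drawn from the stationary distribution. We also write $\tmix(H)$ for the mixing time of the lazy walk (see Section~\ref{sec:background}). For disconnected $H$ we put $\Gap(H)=0$ and $\cK(H)=\tmix(H)=\infty$.

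Faught, Kempton and Knudson \cite{FKK} conjectured that $\max\{\Gap(G),\Gap(\oG)\}\geq 2/(n-1)$ for $n\geq5$. Kim and Madras \cite{KM}, whose paper is our starting point, used coupling to prove this with $(3-\sqrt5)/8$ in place of $2$. The spectral gap is only one eigenvalue, however. Alone, a gap of order $1/n$ gives $\cK=O(n^2)$ and $\tmix=O(n\log n)$. Kim, Madras, Chan, Kempton, Kirkland and Knudson \cite{KMCKKK} conjectured that $\min\{\cK(G),\cK(\oG)\}=O(n)$. They proved this in several cases, and showed that $\cK(H)<2(n-1)$ if $H$ has a vertex of degree $n-1$. Li, Sun and Yang \cite{LSY} recently proved the conjecture, with leading constant $8+2\sqrt5=12.47\ldots$, and raised the following problem.

\begin{problem}[\cite{LSY}]\label{prob}
Find the optimal leading constant in a linear upper bound for $\min\{\cK(G),\cK(\oG)\}$, and find the extremal or asymptotically extremal graphs.
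\end{problem}

Our first theorem solves this problem. It also shows that a single choice between $G$ and $\oG$ controls every eigenvalue and the mixing time. The \emph{windmill} $\Wd(k,m)$ consists of $k$ disjoint copies of $K_m$ and one more vertex adjacent to all the others.

\begin{theorem}\label{thm:main}
There are absolute constants $n_0$ and $C$ such that, for every graph $G$ on $n\geq n_0$ vertices, some connected $H\in\{G,\oG\}$ has all of the following properties.
\begin{enumerate}[(a)]
\item For every $k=2,\ldots,n$,
\[ \Gap_k(H)\;\geq\;\frac{k}{n-1}. \]
When $k\leq n-2$, equality holds if and only if $H=\Wd(k,(n-1)/k)$.
\item We have
\[ \cK(H)\;\leq\;2n-2\sqrt{2n-1}, \]
with equality if and only if $H=\Wd(k,2k-2)$ for some $k$.
\item $\tmix(H)\leq Cn$.
\end{enumerate}
\end{theorem}

A windmill has a disconnected complement, so it leaves no choice of $H$. Hence (a) and (b) are sharp, and $\Wd(2,m)$ shows that (c) has the right order. In fact the bound in (b) is attained to within $O(n^{-1/2})$ for every $n$ (Section~\ref{sec:examples}). The case $k=2$ of (a) is the inequality conjectured in \cite{FKK}. We have not computed $n_0$, but some restriction on $n$ is necessary, since the self-complementary path on four vertices violates both (a) and (b).

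Every connected graph has $\cK\geq n-2$. If $G$ and $\oG$ are both connected, then one of them has asymptotically the smallest possible Kemeny's constant, and we can identify the next term.

\begin{theorem}\label{thm:connected}
Let $\mathcal{C}_n$ be the set of graphs $G$ on $n$ vertices such that $G$ and $\oG$ are both connected, and let $\gamma=(4/27)^{1/4}=0.6204\ldots$. Then
\begin{align*}
\max_{G\in\mathcal{C}_n}\,\min\{\cK(G),\cK(\oG)\}&\;=\;n+(\gamma+o(1))\,n^{3/4},\\
\max_{G\in\mathcal{C}_n}\,\min\{\tmix(G),\tmix(\oG)\}&\;=\;\Theta(n^{3/4}).
\end{align*}
\end{theorem}

Kim and Madras placed the corresponding exponent for the spectral gap in $[3/4,1]$. Each upper bound in Theorem~\ref{thm:connected} implies that it equals $3/4$, whereas a bound on the gap would imply neither of them.

The general bounds in \cite{KM,LSY} are proved by considering the diameters of $G$ and $\oG$. We use the following structural theorem instead. Here $a(\cdot)$ is the algebraic connectivity, that is, the second smallest eigenvalue of the combinatorial Laplacian.

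\begin{theorem}\label{thm:core}
Let $G$ be a graph on $n\geq2$ vertices and let $r$ be a positive integer. Then there are $H\in\{G,\oG\}$ and a set $W$ of at least $n-2(r-1)$ vertices such that the induced subgraph $H[W]$ satisfies
\[
a(H[W])\;\geq\; r\left(1-50\sqrt{r/n}\right).
\]
\end{theorem}

For fixed $r$ and large $n$, both $2(r-1)$ and the leading term $r$ are best possible. Bollob\'as and Gy\'arf\'as \cite{BG} asked for an $r$-connected subgraph of $G$ or $\oG$ on $n-2(r-1)$ vertices, and Liu, Morris and Prince \cite{LMP} found one whenever $n\geq13r-15$; see \cite{LWX} for smaller $n$. Vertex connectivity is not enough for our purposes, because an $r$-connected graph can have algebraic connectivity close to $0$. In the other direction, the subgraph in Theorem~\ref{thm:core} is $r$-connected once $n>2500r^3$. The case $r=1$ of the theorem is known: Einollahzadeh and Karkhaneei \cite{EK} proved $\max\{a(G),a(\oG)\}\geq1-O(n^{-1/3})$, and Bueno and P\'erez \cite{BP} found the exact minimum. We need $r$ to grow like a power of $n$. Our proof uses an inequality from \cite{EK}.

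Sections~\ref{sec:notation} and~\ref{sec:background} fix notation and state the known results that we use. Section~\ref{sec:excess} studies the difference $\cK(H)-(n-2)$. Section~\ref{sec:joins} treats graphs with disconnected complement, where all the cases of equality occur. Section~\ref{sec:core} proves Theorem~\ref{thm:core}, and Section~\ref{sec:proofs} deduces Theorem~\ref{thm:main} and the upper bounds of Theorem~\ref{thm:connected}. Section~\ref{sec:examples} gives the matching examples.

\subsection{Notation and preliminaries}\label{sec:notation}

Graphs are finite and simple. The vertex set is $V$, and we put $n=|V|$ and $N=n-1$. When the graph $H$ is understood, $u\sim v$ denotes adjacency, $d_v$ is the degree of $v$, and $\vol(S)=\sum_{v\in S}d_v$. All constants in asymptotic notation are absolute.

For $f:V\to\mathbb{R}$ and $S\subseteq V$, let $\|f\|_S^2=\sum_{v\in S}f(v)^2$ and
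\[
\cE(f)=\sum_{\{u,v\}\in E(H)}(f(u)-f(v))^2,\qquad \cD(f)=\sum_{v}d_vf(v)^2,\qquad \cA(f)=\cD(f)-\cE(f).
\]
These are the quadratic forms of the Laplacian, degree and adjacency matrices. We write $\cE(f,g)$ for the bilinear form of $\cE$. The algebraic connectivity $a(H)$ is the largest $a$ such that $\cE(f)\geq a\min_c\|f-c\|_V^2$ for every $f$.

We use three standard facts.
\begin{itemize}
\item Adding edges does not decrease $a(H)$, and $a(K_{p,q})\geq p$ for $p\leq q$. If deleting at most $p$ vertices leaves $H$ disconnected, then $a(H)\leq p$ \cite{Fiedler}.
\item (Caro--Wei bound \cite{AS}.) Every graph has an independent set of size at least $\sum_v1/(d_v+1)$.
\item (Inertia bound \cite{BH}.) If the adjacency matrix has at least $k$ positive eigenvalues, then every independent set has size at most $n-k$.
\end{itemize}

\subsection{Eigenfunctions, mixing time, and hitting times}\label{sec:background}

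Let $H$ be connected. Its transition matrix $P$ has $P(u,v)=1/d_u$ for $u\sim v$, and its stationary distribution is $\pi(v)=d_v/\vol(V)$. The matrix $P$ has as many positive eigenvalues as the adjacency matrix. For $n\geq3$ we have
\begin{equation}\label{eq:last}
\Gap_{n-1}(H)\geq1\qquad\text{and}\qquad\Gap_n(H)\geq\frac{n}{n-1}.
\end{equation}
The first inequality is clear for $K_n$ and otherwise follows from the inertia bound. The second follows from $\tr P=0$.

Choose eigenfunctions $\varphi_1,\ldots,\varphi_n$ of $P$, for the eigenvalues $\lambda_1,\ldots,\lambda_n$, that are orthonormal with respect to $\cD$. For a probability vector $\sigma$ on $V$, write $\sigma(f)=\sum_v\sigma(v)f(v)$. The functions
\[
\psi_i=\frac{\varphi_i-\sigma(\varphi_i)}{\sqrt{1-\lambda_i}}\qquad(i=2,\ldots,n)
\]
form an $\cE$-orthonormal basis of $\{f:\sigma(f)=0\}$. Hence every linear functional $\ell$ satisfies
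\begin{equation}\label{eq:dual}
\sum_{i=2}^n\ell(\psi_i)^2\;=\;\max_{f\in\cS_\sigma}\ell(f)^2,\qquad\text{where }\cS_\sigma=\{f:\sigma(f)=0,\ \cE(f)=1\}.
\end{equation}

The mixing time $\tmix(H)$ is the first time at which the chain $\frac12(I+P)$ is within total variation distance $1/4$ of $\pi$ from every starting vertex. By \cite[Section~12.2]{LPW},
\begin{equation}\label{eq:mixlower}
\tmix(H)\;\geq\;\left(\frac{2}{\Gap(H)}-1\right)\log2 .
\end{equation}
Let $T_S$ be the first time $t\geq0$ at which the walk $P$ is in $S$. Peres and Sousi \cite[Theorem~1.1]{PS} (see also Oliveira \cite{Oliveira}) proved that there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:mixupper}
\tmix(H)\;\leq\;C_1\max\left\{\mathbb{E}_xT_S\,:\,x\in V,\ \pi(S)\geq1/4\right\}.
\end{equation}

\section{The excess of a graph}\label{sec:excess}

Define the \emph{excess} of a connected graph $H$ by
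\[
\Exc(H)\;=\;\sum_{i=2}^n\frac{\lambda_i^2}{1-\lambda_i}.
\]
All its terms are nonnegative. We use the expansion $\frac1{1-\lambda}=1+\lambda+\frac{\lambda^2}{1-\lambda}$, which was applied to commute times in \cite{LRH}. Together with $\sum_{i\geq2}\lambda_i=-1$ and $|\lambda_i|\leq1$, it gives
\begin{equation}\label{eq:excess}
\cK(H)=n-2+\Exc(H),\qquad \frac1{\Gap(H)}\leq2+\Exc(H),\qquad \tr P^2\leq1+2\,\Exc(H).
\end{equation}

\begin{lemma}\label{lem:excess}
Let $H$ be connected. For every probability vector $\sigma$,
\begin{equation}\label{eq:exc1}
\Exc(H)\;\leq\;\sum_ud_u\max_{f\in\cS_\sigma}(Pf)(u)^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:exc2}
\Exc(H)\;\leq\;\frac{1}{a(H)}\left(n-\frac{\sum_vd_v^2}{\vol(V)}\right).
\end{equation}
\end{lemma}

\begin{proof}
We have $P\psi_i=(\lambda_i\varphi_i-\sigma(\varphi_i))/\sqrt{1-\lambda_i}$, and $\varphi_i$ is $\cD$-orthogonal to the constants. So $\cD(P\psi_i)\geq\lambda_i^2/(1-\lambda_i)$. Summing over $i$ and applying \eqref{eq:dual} at each vertex proves \eqref{eq:exc1}.

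Now take $\sigma=\pi$. For $f\in\cS_\pi$ and any constant $c$, we have $(Pf)(u)=\sum_v(P(u,v)-\pi(v))(f(v)-c)$. By Cauchy--Schwarz, $(Pf)(u)^2\leq a(H)^{-1}\sum_v(P(u,v)-\pi(v))^2$. Finally,
\[
\sum_ud_u\sum_v(P(u,v)-\pi(v))^2\;=\;n-2\sum_vd_v\pi(v)+\vol(V)\sum_v\pi(v)^2\;=\;n-\frac{\sum_vd_v^2}{\vol(V)}.\qedhere
\]
\end{proof}

Next we record what happens when the inequality in Theorem~\ref{thm:main}(a) fails or is tight.

\begin{lemma}\label{lem:moments}
Let $H$ be connected, let $2\leq k\leq n-2$, and put $t=k/N$. If $\Gap_k(H)\leq t$, then
\begin{align}
\tr P^2&\;\geq\;N(t-t^2)+2t,\label{eq:m1}\\
\cK(H)&\;\geq\;\frac{2N}{1+t}-\frac1{t(1+t)},\label{eq:m2}\\
\Exc(H)&\;\geq\;N\left(1-\frac1k\right)\left(1-\frac kN\right)^2.\label{eq:m3}
\end{align}
If also $n\geq8$, then $t<3/4$.
\end{lemma}

\begin{proof}
Put $s=1-t>0$ and $j=n-k=Ns+1$, and note that $(k-1)s-jt=-1$. Since $\lambda_2,\ldots,\lambda_k\geq s$ and $\sum_{i\geq2}\lambda_i=-1$, we have
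\[
\eta\;:=\;\sum_{i=2}^k(\lambda_i-s)\;=\;-\sum_{i>k}(\lambda_i+t)\;\geq\;0 .
\]
Let $\chi$ be convex and differentiable on $(-\infty,1)$. Its tangent lines at $s$ and at $-t$ give
\[
\sum_{i=2}^n\chi(\lambda_i)\;\geq\;(k-1)\chi(s)+j\chi(-t)+\eta\,(\chi'(s)-\chi'(-t))\;\geq\;(k-1)\chi(s)+j\chi(-t).
\]
The choices $\chi(x)=x^2$ and $\chi(x)=1/(1-x)$ yield \eqref{eq:m1} and \eqref{eq:m2}. Keeping only the terms $i\leq k$ of the excess gives $\Exc(H)\geq(k-1)s^2/t$, which is \eqref{eq:m3}.

Suppose that $t\geq3/4$, and let $p(x)=3t^2x-x^3$. Then
\begin{align*}
p(x)-p(s)&=(x-s)(3t^2-x^2-xs-s^2)\geq0&&\text{for }s\leq x\leq1,\\
p(x)-p(-t)&=(x+t)^2(2t-x)\geq0&&\text{for }x\leq1 .
\end{align*}
Since $\tr P=0$ and $\tr P^3\geq0$, it follows that
\[
0\;\geq\;\sum_{i=1}^np(\lambda_i)\;\geq\;p(1)+(k-1)p(s)+jp(-t)\;=\;jt^3-1-(k-1)s^3\;=\;st\,\bigl(N(t-s)-3\bigr).
\]
As $t-s\geq1/2$, this is impossible for $N\geq7$.
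\end{proof}

\begin{corollary}\label{cor:slack}
Let $H$ be a connected graph on $n\geq100$ vertices with $\Exc(H)\leq(n-5)/2$ and $\tr P^2\leq n/8+4$. Then $\cK(H)<2n-2\sqrt{2n-1}$, and $\Gap_k(H)>k/(n-1)$ for $2\leq k\leq n-2$.
\end{corollary}

\begin{proof}
By \eqref{eq:excess}, $\cK(H)<3n/2<2n-2\sqrt{2n-1}$. Suppose that $\Gap_k(H)\leq t=k/N$. Then $t<3/4$ by Lemma~\ref{lem:moments}. If $t\geq1/4$, then \eqref{eq:m1} gives $\tr P^2\geq3N/16+1/2>n/8+4$, a contradiction. So $2\leq k\leq N/4$. The right side of \eqref{eq:m3} is log-concave in $k$ on this interval. At the endpoints it equals $\frac N2(1-\frac2N)^2$ and $\frac9{16}(N-4)$. Both values exceed $N/2-2=(n-5)/2$, and we again have a contradiction.
\end{proof}

\section{First results: graphs with disconnected complement}\label{sec:joins}

If $\oH$ is disconnected, then $H$ is a \emph{join}: there is a partition $V=V_1\cup V_2$ with $1\leq|V_1|\leq|V_2|$ such that all edges between $V_1$ and $V_2$ are present. The delicate case is $|V_1|=1$, and there our result needs no assumption that $n$ is large.

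We first note the spectrum of $P$ for $\Wd(k,m)$. A function supported on one copy of $K_m$ and summing to zero has eigenvalue $-1/m$. A function that is constant on each copy, vanishes at the centre and sums to zero has eigenvalue $1-1/m$. The remaining eigenvalues are $1$ and, by the trace, $-1/m$. In particular,
\begin{equation}\label{eq:windmill}
\Gap_2(\Wd(k,m))=\cdots=\Gap_k(\Wd(k,m))=\frac1m=\frac k{n-1}.
\end{equation}

\begin{theorem}\label{thm:cone}
Let $H$ be a graph on $n\geq3$ vertices with a vertex of degree $n-1$. Then $H$ has properties (a) and (b) of Theorem~\ref{thm:main}, including the statements about equality.
\end{theorem}

\begin{proof}
Let $w$ have degree $N$, and let $F=H-w$. Sums over $u$ below range over the $N$ vertices of $F$, while $d_u$ is still the degree in $H$. Put $\bar d=\frac1N\sum_ud_u$, so that $\vol(V)=N(\bar d+1)$.

Step 1 bounds $\cK(H)$ in terms of the degrees and proves (b). For (a), we assume that $\Gap_k(H)\leq k/N$. Step 2 shows that $\bar d\geq N/k$, and Step 3 plays $\cK(H)$ against $\tr P^2$ to show that $H$ is a windmill.

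\medskip\noindent\textit{\underline{Step 1}.}
Let $L_F$ be the Laplacian of $F$, and let $Q=(L_F+I)^{-1}$. On functions that vanish at $w$, the form $\cE$ has matrix $L_F+I$. So if $\sigma$ is the point mass at $w$, then $\sum_i\psi_i\psi_i^{T}=Q$ on $F$. We also have
\[
\frac1{1-\lambda_i}\;=\;\cD(\psi_i)-\frac{\left(\sum_ud_u\psi_i(u)\right)^2}{\vol(V)}.
\]
Summing over $i$ and writing $\mathbf d=(d_u)_{u\in F}$, we obtain
\begin{equation}\label{eq:Kcone}
\cK(H)\;=\;\sum_ud_uQ_{uu}-\frac{\mathbf d^TQ\,\mathbf d}{N(\bar d+1)}.
\end{equation}
If $f(w)=0$ and $u\in F$, then
\begin{equation}\label{eq:local}
\cE(f)\;\geq\;f(u)^2+\sum_{v\in F:\,v\sim u}\left[(f(u)-f(v))^2+f(v)^2\right]\;\geq\;\frac{d_u+1}{2}\,f(u)^2 .
\end{equation}
Hence $Q_{uu}\leq2/(d_u+1)$ by \eqref{eq:dual}. (Resistance estimates of this kind appear in \cite{KMCKKK,LSY}.) By Cauchy--Schwarz, $\mathbf d^TQ\,\mathbf d\geq(\mathbf d^T\mathbf 1)^2/(\mathbf 1^TQ^{-1}\mathbf 1)=N\bar d^{\,2}$. Therefore
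\begin{equation}\label{eq:Kdeg}
\cK(H)\;\leq\;\sum_u\frac{2d_u}{d_u+1}-\frac{\bar d^{\,2}}{\bar d+1}.
\end{equation}
Since $x/(x+1)$ is strictly concave, this gives
\begin{equation}\label{eq:kappa}
\cK(H)\;\leq\;\frac{2N\bar d-\bar d^{\,2}}{\bar d+1}\;=\;2n-2\sqrt{2n-1}-\frac{\left(\bar d+1-\sqrt{2n-1}\right)^2}{\bar d+1},
\end{equation}
which proves the inequality in (b).

Suppose that equality holds in (b). Then all the $d_u$ equal one integer $m$, and $(m+1)^2=2n-1$. Also, for each $u$, equality holds throughout \eqref{eq:local} for some $f$ with $f(u)=1$. This $f$ equals $1/2$ on the neighbours of $u$ in $F$, and it takes equal values at the two ends of every edge not counted in \eqref{eq:local}. So it vanishes on the rest of $F$, and no edge of $F$ leaves the closed neighbourhood of $u$. Hence $F$ is a disjoint union of cliques and $H=\Wd(k,m)$ for some $k$. The equation $(m+1)^2=2km+1$ says that $m=2k-2$.

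Conversely, if $F$ is any disjoint union of cliques, then $Q_{uu}=2/(d_u+1)$ and $Q\mathbf d=\mathbf d$. So \eqref{eq:Kcone} becomes
\begin{equation}\label{eq:Kcliques}
\cK(H)\;=\;\sum_u\frac{2d_u}{d_u+1}-\frac{\sum_ud_u^2}{N(\bar d+1)} .
\end{equation}
For $\Wd(k,2k-2)$ this equals $2n-2\sqrt{2n-1}$. We have proved (b).

\medskip\noindent\textit{\underline{Step 2}.}
By \eqref{eq:last} and \eqref{eq:windmill}, it remains to show that if $2\leq k\leq n-2$ and $\Gap_k(H)\leq t:=k/N$, then $H=\Wd(k,N/k)$. Assume these hypotheses, and put $m=1/t>1$. We do not yet know that $m$ is an integer. Let $A_F$ be the adjacency matrix of $F$, and let $M=A_F+I$.

Let $\varphi$ lie in the span of $\varphi_2,\ldots,\varphi_k$. Then $\cD(\varphi)\geq m\,\cE(\varphi)$, so $\cA(\varphi)\geq(m-1)\cE(\varphi)$. Let $c$ be the average of $\varphi$ over $F$, let $f=\varphi-c$, and let $\mathbf f$ be the restriction of $f$ to $F$. Since $\mathbf f$ sums to zero, the edges at $w$ contribute nothing to $\cA(f)$, and they contribute $\mathbf f^T\mathbf f+Nf(w)^2$ to $\cE(f)$. Using $\pi(\varphi)=0$, we find
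\[
\mathbf f^TA_F\,\mathbf f\;=\;\cA(f)\;=\;\cA(\varphi)+c^2\vol(V)\;\geq\;(m-1)\,\cE(f)\;\geq\;(m-1)\left(\mathbf f^T\mathbf f+Nf(w)^2\right).
\]
In particular, if $\mathbf f=0$ then $f=0$, and so $\varphi=0$. The vectors $\mathbf f$ therefore form a $(k-1)$-dimensional subspace of $\mathbf 1^\perp$ on which $\mathbf f^TM\mathbf f\geq m\,\mathbf f^T\mathbf f$.

Write $M$ in an orthonormal basis that begins with $\mathbf 1/\sqrt N$ and a basis of this subspace. The first diagonal entry is $\bar d$, and the next $k-1$ are at least $m$. The sum of the squares of all the entries is $\tr M^2=N\bar d=km\bar d$. Hence
\begin{equation}\label{eq:frob}
\bar d^{\,2}+(k-1)m^2\;\leq\;km\bar d .
\end{equation}
This says that $(\bar d-m)(\bar d-(k-1)m)\leq0$, so $\bar d\geq m$.

\medskip\noindent\textit{\underline{Step 3}.}
Put $z_u=1/d_u$ and $e_u=z_u-t$, and let $\langle\cdot\rangle$ denote the average over $u\in F$. By Step 2, $\bar d^{\,2}/(\bar d+1)\geq m^2/(m+1)=1/(t(1+t))$. Comparing \eqref{eq:Kdeg} with \eqref{eq:m2}, we get $\langle1/(1+z)\rangle\geq1/(1+t)$. Because
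\[
\frac1{1+z_u}-\frac1{1+t}\;=\;\frac1{(1+t)^2}\left(\frac{e_u^2}{1+z_u}-e_u\right),
\]
it follows that
\begin{equation}\label{eq:e1}
\langle e\rangle\;\leq\;\langle e^2\rangle .
\end{equation}
Next, $\tr P^2$ is the sum of $1/(d_xd_y)$ over ordered pairs $x\sim y$. Using $2z_uz_v\leq z_u^2+z_v^2$ on the edges of $F$, we have
\[
\tr P^2\;\leq\;\sum_u(d_u-1)z_u^2+\frac2N\sum_uz_u\;=\;N\left\langle\left(1+\tfrac2N\right)z-z^2\right\rangle .
\]
If every $z_u$ were equal to $t$, the right side would be the lower bound in \eqref{eq:m1}. Subtracting, we get
\begin{equation}\label{eq:e2}
\langle e^2\rangle\;\leq\;\beta\,\langle e\rangle,\qquad\text{where }\beta=1-2t+\frac2N<1 .
\end{equation}

Suppose that $\beta<0$. Since $\lambda_k\geq1-t>0$, the inertia bound for $H$ and the Caro--Wei bound for $F$ give $\sum_uz_u\leq n-k$. Thus $\langle e\rangle\leq1-2t+1/N<\beta<0$. Then $\langle e^2\rangle\geq\langle e\rangle^2>\beta\langle e\rangle$, which contradicts \eqref{eq:e2}.

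So $0\leq\beta<1$. Now \eqref{eq:e1} and \eqref{eq:e2} give $\langle e^2\rangle\leq\beta\langle e^2\rangle$, and hence $d_u=m$ for every $u$. Equality then holds in \eqref{eq:frob}. In the basis of Step 2, the matrix $M$ must be diagonal with entries $m,\ldots,m,0,\ldots,0$, so it is positive semidefinite. An induced path on three vertices of $F$ would give $M$ a principal minor equal to $-1$. Hence $F$ is a disjoint union of cliques, each of order $m$, and $H=\Wd(k,m)$.
\end{proof}

For the other joins there is room to spare.

\begin{proposition}\label{prop:join}
Let $H$ be a join with $2\leq|V_1|\leq|V_2|$ and $n\geq100$. Then $H$ satisfies the hypotheses of Corollary~\ref{cor:slack}.
\end{proposition}

\begin{proof}
We have $a(H)\geq|V_1|\geq2$, and every vertex of $V_1$ has degree at least $n/2$. The ratio $\sum_vd_v^2/\vol(V)$ is at least $\vol(V)/n$ and at least $n^2/(4\vol(V))$. It is therefore at least their geometric mean $\sqrt n/2\geq5$, and \eqref{eq:exc2} gives $\Exc(H)\leq(n-5)/2$.

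In $\tr P^2=\sum_x\sum_{y\sim x}1/(d_xd_y)$, the terms with $y\in V_1$ contribute at most $\sum_x2/n=2$. The same is true of the terms with $x\in V_1$. The remaining terms contribute at most $\sum_{x\in V_2}(d_x-2)/d_x^2\leq n/8$.
\end{proof}

\section{Proof of Theorem~\ref{thm:core}}\label{sec:core}

We use the following inequality of Einollahzadeh and Karkhaneei \cite{EK}. If $f$ and $g$ have averages $\bar f$ and $\bar g$ on a finite set $U$, then
\begin{equation}\label{eq:cross}
\sum_{\{x,y\}\subseteq U}(f(x)-f(y))^2(g(x)-g(y))^2\;\geq\;\|f-\bar f\|_U^2\,\|g-\bar g\|_U^2 .
\end{equation}
Indeed, when $\bar f=\bar g=0$, the left side expands to $\|f\|_U^2\|g\|_U^2+|U|\sum f^2g^2+2(\sum fg)^2$.

Put $\epsilon=\sqrt{r/n}$. We may assume that $\epsilon<1/50$, since otherwise $W=V$ will do. Call a vertex a \emph{hub} of $H$ if its degree in $H$ is at least $n/2$. Call a vertex \emph{weak} in $H$ if its degree in $H$ is at most $64r$ and fewer than $r$ of its neighbours in $H$ are hubs of $H$.

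The plan is as follows. If one graph has many weak vertices, then they are adjacent to almost everything in the other graph, and they hold that graph together. If neither graph has many, then we delete them. This forces a low eigenvector to have small entries, which is when \eqref{eq:cross} is effective.

\medskip\noindent\underline{Case 1}: For some $H\in\{G,\oG\}$, at least $2r-1$ vertices are weak in $\oH$.

Let $Y$ be a set of exactly $2r-1$ of them. Adjacency in this case refers to $H$. Each $y\in Y$ has at most $64r$ non-neighbours, and at most $r-1$ of these are hubs of $\oH$. Let $X$ be the set of vertices outside $Y$ with at least $r$ neighbours in $Y$. Split $V\setminus(X\cup Y)$ into the set $B$ of those vertices that are hubs of $\oH$ and the set $Z$ of the others.

Every vertex of $B\cup Z$ has at least $r$ non-neighbours in $Y$. Counting non-adjacent pairs gives
\[
|B|+|Z|\;\leq\;\frac{(2r-1)\,64r}{r}\;\leq\;128r\qquad\text{and}\qquad|B|\;\leq\;\frac{(2r-1)(r-1)}r\;\leq\;2(r-1).
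\]
Thus $|X|\geq n-130r\geq0.94n$. Consequently, any two vertices of $Y$ have at least $n/2$ common neighbours in $X$, and each vertex of $Z$ has at least $n/3$ neighbours in $X$.

Let $W=V\setminus B$. Let $f$ be any function on $W$, shifted by a constant so that $\sum_Yf=0$, and let $\cE$ be the value of its Laplacian form in $H[W]$. We bound $f$ on $Y$, $X$ and $Z$ in turn.

For $y\in Y$, let $\cE_y$ be the contribution to $\cE$ of the edges from $y$ to $X$. Averaging over common neighbours gives $(f(y)-f(y'))^2\leq\frac4n(\cE_y+\cE_{y'})$. Therefore
\begin{equation}\label{eq:Y}
\|f\|_Y^2\;=\;\frac1{|Y|}\sum_{\{y,y'\}\subseteq Y}(f(y)-f(y'))^2\;\leq\;\frac{4\cE}n\;=\;4\epsilon^2\,\frac{\cE}r .
\end{equation}

For $x\in X$, let $h(x)$ be the average of $f$ over the neighbours of $x$ in $Y$. There are at least $r$ of these, so $\|f-h\|_X^2\leq\cE/r$. Since $\sum_Yf=0$ and $x$ has fewer than $r$ non-neighbours in $Y$, we have $h(x)^2\leq\frac1r\sum_{y\in Y,\,y\not\sim x}f(y)^2$. Summing over $x$ gives $\|h\|_X^2\leq64\|f\|_Y^2$. By \eqref{eq:Y} and the triangle inequality,
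\begin{equation}\label{eq:X}
\|f\|_X^2\;\leq\;(1+16\epsilon)^2\,\frac{\cE}r .
\end{equation}

For $z\in Z$, average the inequality $f(z)^2\leq2(f(z)-f(x))^2+2f(x)^2$ over the neighbours $x$ of $z$ in $X$. Summing over $z$ gives
\begin{equation}\label{eq:Z}
\|f\|_Z^2\;\leq\;\frac6n\left(\cE+|Z|\,\|f\|_X^2\right),
\end{equation}
which is at most $6\epsilon^2\cE/r+768\epsilon^2\|f\|_X^2$.

Adding \eqref{eq:Y}--\eqref{eq:Z} and using $778\epsilon<16$, we obtain
\[
\|f\|_W^2\;\leq\;(1+16\epsilon)^2(1+778\epsilon^2)\,\frac{\cE}r\;\leq\;(1+16\epsilon)^3\,\frac{\cE}r .
\]
Hence $a(H[W])\geq r(1+16\epsilon)^{-3}\geq r(1-48\epsilon)$.

\medskip\noindent\underline{Case 2}: Each of $G$ and $\oG$ has at most $2(r-1)$ weak vertices.

Let $W_1$ be the set of vertices that are not weak in $G$, and let $W_2$ be the set of those that are not weak in $\oG$. Put $a_1=a(G[W_1])$ and $a_2=a(\oG[W_2])$. Suppose for a contradiction that both are less than $r(1-12\epsilon)$. Let $f$ on $W_1$ and $g$ on $W_2$ be corresponding Laplacian eigenvectors, each with norm $1$ and sum $0$. We claim that
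\begin{equation}\label{eq:flat}
\max|f|\leq\frac1{4\sqrt r}\qquad\text{and}\qquad\max|g|\leq\frac1{4\sqrt r}.
\end{equation}

Let $x$ have degree $d>64r$ in $G$. Then $x\in W_1$, and its degree $d'$ in $G[W_1]$ lies between $d-2r$ and $d$. The eigenvalue equation and Cauchy--Schwarz give $(d'-a_1)|f(x)|\leq\sqrt{d'}$. Hence
\[
|f(x)|\;\leq\;\frac{\sqrt d}{d-3r}\;\leq\;\frac2{\sqrt d}\;\leq\;\frac1{4\sqrt r}.
\]
In particular, every hub $y$ of $G$ lies in $W_1$ and satisfies $|f(y)|\leq3/\sqrt n$.

Now let $x$ maximize $|f|$, and choose the sign of $f$ so that $f(x)>0$. We may assume that $x$ has degree at most $64r$ in $G$. As $x$ is not weak, it has at least $r$ neighbours that are hubs. All the terms of the following sum are nonnegative, so
\[
r(1-12\epsilon)f(x)\;\geq\;a_1f(x)\;=\sum_{y\in W_1:\,y\sim x}(f(x)-f(y))\;\geq\;r\left(f(x)-\frac3{\sqrt n}\right).
\]
Thus $f(x)\leq1/(4\epsilon\sqrt n)=1/(4\sqrt r)$. The same argument applies to $g$, and \eqref{eq:flat} follows.

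Let $U=W_1\cap W_2$. Then $|W_1\setminus U|\leq2r\leq|U|$, and \eqref{eq:flat} gives
\[
\|f-\bar f\|_U^2\;=\;1-\|f\|_{W_1\setminus U}^2-\frac1{|U|}\Bigl(\sum_{W_1\setminus U}f\Bigr)^2\;\geq\;1-\frac18-\frac18\;=\;\frac34 .
\]
Likewise $\|g-\bar g\|_U^2\geq3/4$. Each pair in $U$ is an edge of $G[W_1]$ or of $\oG[W_2]$, and every squared difference of $f$ or of $g$ is at most $1/(4r)$. So \eqref{eq:cross} gives
\[
\frac9{16}\;\leq\;\frac{a_1+a_2}{4r}\;<\;\frac12 .
\]
This contradiction proves the theorem. \hfill$\Box$

\begin{remark}
Suppose that all degrees in $G$ and in $\oG$ are at least $\delta\geq1$. If $a(G)$ and $a(\oG)$ are at most $\delta/2$, then the eigenvalue equation bounds the entries of both unit eigenvectors by $2/\sqrt\delta$, and \eqref{eq:cross} gives $a(G)+a(\oG)\geq\delta/16$. So in any case some $H\in\{G,\oG\}$ has $a(H)\geq\delta/32$. By \eqref{eq:excess} and \eqref{eq:exc2},
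\[
\cK(H)\leq n+\frac{32n}\delta\qquad\text{and}\qquad\Gap(H)\geq\frac{\delta}{34n}.
\]
When the degrees of $G$ lie in $[Ln,Un]$ and $n\geq2/(1-U)$, this replaces the lower bound $L^4(1-U)^4/2^{13}$ of \cite{KM} by $\min\{L,(1-U)/2\}/34$.
\end{remark}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:connected}}\label{sec:proofs}

Let $H$ be connected and let $r$ be a positive integer. We call $W\subseteq V$ an \emph{$r$-core} of $H$ if $a(H[W])\geq r/2$ and the set $B=V\setminus W$ has at most $2r$ elements. We first show that an $r$-core controls the random walk on all of $H$.

Call $f:V\to\mathbb R$ \emph{grounded} if it sums to zero on $W$ or vanishes on at least half of $W$. In either case $\min_c\|f-c\|_W^2\geq\frac12\|f\|_W^2$; in the second case this follows from Cauchy--Schwarz. So
\begin{equation}\label{eq:grounded}
\|f\|_W^2\;\leq\;\frac4r\,\cE(f)\qquad\text{for every grounded }f.
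\end{equation}
Let $\rho_x$ be the least number such that $f(x)^2\leq\rho_x\,\cE(f)$ for every grounded $f$, and put
\[
\tau\;=\;\frac{4n}r+\sum_{x\in B}d_x\rho_x .
\]

\begin{lemma}\label{lem:tau}
Let $W$ be an $r$-core of the connected graph $H$.
\begin{enumerate}[(i)]
\item If $x\in W$, then $\rho_x\leq4$. If $x\in B$ and $d_x\geq4r$, then $d_x\rho_x\leq20$.
\item $\tau\leq4n/r+96r^3$.
\item Every grounded $f$ satisfies $\cD(f)\leq\tau\,\cE(f)$.
\item $\Exc(H)\leq\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be grounded, with $\cE(f)=1$. The first claim in (i) follows from \eqref{eq:grounded}. If $d_x\geq4r$, then $x$ has at least $d_x/2$ neighbours $y$ in $W$. Summing $f(x)^2\leq2(f(x)-f(y))^2+2f(y)^2$ over them gives $d_xf(x)^2/2\leq2+8$, which completes (i).

Every $x\in B$ is joined to $W$ by a path with at most $2r$ edges, so $\rho_x\leq(\sqrt{2r}+2)^2\leq12r$. Together with (i), this gives $d_x\rho_x\leq48r^2$ for all $x\in B$, and (ii) follows. For (iii), use $d_x\leq n$ and \eqref{eq:grounded} on $W$, and the definition of $\rho_x$ on $B$.

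For (iv), let $\sigma$ be uniform on $W$. Every $f\in\cS_\sigma$ is grounded, and so
\[
d_u\,(Pf)(u)^2\;\leq\;\sum_{x\sim u}f(x)^2\;\leq\;\frac4r+\sum_{x\in B:\,x\sim u}\rho_x .
\]
The right side sums to $\tau$ over $u\in V$. Now apply \eqref{eq:exc1}.
\end{proof}

\begin{lemma}\label{lem:mix}
If the connected graph $H$ has an $r$-core, then $\tmix(H)=O(n/r+r^3+\log n)$.
\end{lemma}

\begin{proof}
Let $\pi(S)\geq1/4$ and $x\notin S$. By \eqref{eq:mixupper} and Lemma~\ref{lem:tau}(ii), it suffices to prove that $\mathbb E_xT_S=O(\tau+\log n)$.

Let $d_y\,g(y)$ be the expected number of visits to $y$ before time $T_S$ by the walk started at $x$. Then $\mathbb E_xT_S=\sum_yd_yg(y)$. The function $g$ vanishes on $S$, and its Laplacian agrees off $S$ with the indicator of $x$. So $\cE(g,h)=h(x)$ for every $h$ that vanishes on $S$. Following a path to $S$ gives $(\max g)^2\leq n\,\cE(g)=n\,g(x)$, and hence $\max g\leq n$.

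For $0\leq\alpha\leq\beta$, let $g_{\alpha,\beta}=\min\{(g-\alpha)_+,\beta-\alpha\}$. This is a nondecreasing $1$-Lipschitz function of $g$ that vanishes on $S$. Therefore
\begin{equation}\label{eq:trunc}
\cE(g_{\alpha,\beta})\;\leq\;\cE(g,g_{\alpha,\beta})\;\leq\;\beta-\alpha .
\end{equation}
Let $c$ be a median of the values of $g$ on $W$. We bound the three terms in
\[
\mathbb E_xT_S\;\leq\;c\,\vol(V)+\sum_{y\in B}d_y(g(y)-c)_++\sum_{y\in W}d_y(g(y)-c)_+ .
\]

The function $c-g_{0,c}$ is grounded and equals $c$ on $S$. By Lemma~\ref{lem:tau}(iii) and \eqref{eq:trunc}, $c^2\vol(V)/4\leq\tau c$. So the first term is at most $4\tau$.

If $g(y)>c$, then $g_{c,g(y)}$ is grounded, and \eqref{eq:trunc} gives $(g(y)-c)^2\leq\rho_y(g(y)-c)$. So the second term is at most $\sum_{y\in B}d_y\rho_y\leq\tau$.

The third term equals $\int_0^n\vol(U_s)\,ds$, where $U_s=\{y\in W:g(y)\geq c+s\}$. The function $f=g_{c,c+s}/s$ is grounded, equals $1$ on $U_s$, and has $\cE(f)\leq1/s$. By \eqref{eq:grounded}, we have $|U_s|\leq4/(rs)$, and at most $2r+16/(rs)$ vertices of $H$ have $f>1/2$. Also, at most $4/s$ edges join $U_s$ to vertices with $f\leq1/2$. Hence
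\[
\vol(U_s)\;\leq\;\frac4s+\frac4{rs}\left(2r+\frac{16}{rs}\right)\;=\;\frac{12}s+\frac{64}{r^2s^2}.
\]
Use this bound for $s\geq1/(rn)$, and use $\vol(U_s)\leq n^2$ for smaller $s$. The integral is then at most $65n/r+12\log(rn^2)$. Since $r\leq2a(H[W])\leq2n$, this is $O(\tau+\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that one of $G$ and $\oG$ is disconnected, and let $H$ be the other. Then $H$ is a join. Properties (a) and (b) follow from Theorem~\ref{thm:cone}, or else from Proposition~\ref{prop:join}, Corollary~\ref{cor:slack} and \eqref{eq:last}. Since $a(H)\geq1$, the set $V$ is a $1$-core, and Lemma~\ref{lem:mix} gives (c).

Now suppose that $G$ and $\oG$ are both connected, and let $r=\lceil n^{1/4}\rceil$. For large $n$, Theorem~\ref{thm:core} provides $H\in\{G,\oG\}$ with an $r$-core. By Lemmas~\ref{lem:tau} and~\ref{lem:mix},
\begin{equation}\label{eq:order}
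\Exc(H)=O(n^{3/4})\qquad\text{and}\qquad\tmix(H)=O(n^{3/4}).
\end{equation}
This proves (c). By \eqref{eq:excess} we also have $\tr P^2=O(n^{3/4})$. So Corollary~\ref{cor:slack} applies when $n$ is large, and with \eqref{eq:last} it proves (a) and (b).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:connected}]
The bound on the mixing time is in \eqref{eq:order}. By \eqref{eq:excess}, it remains to find $H\in\{G,\oG\}$ with $\Exc(H)\leq(\gamma+o(1))n^{3/4}$. Let $n$ be large, and put $r=\lceil n^{3/10}\rceil$ and $q=\lceil(27n/4)^{1/4}\rceil$. This choice of $q$ gives
\begin{equation}\label{eq:q}
\frac nq=(\gamma+o(1))\,n^{3/4}\qquad\text{and}\qquad\frac{4q^3}{27}=(\gamma+o(1))\,n^{3/4}.
\end{equation}
Call a vertex \emph{remote} in $H$ if its degree in $H$ is less than $4r$ and none of its neighbours in $H$ is a hub of $H$.

\medskip\noindent\underline{Case 1}: For some $H\in\{G,\oG\}$, at least $q$ vertices are remote in $\oH$.

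Let $Y$ be a set of $q$ of them. Let $X$ be the set of vertices outside $Y$ that are adjacent in $H$ to all of $Y$, and let $Z=V\setminus(X\cup Y)$. Then $|Z|\leq4rq=o(n)$. No vertex of $Z$ is a hub of $\oH$, so each has at least $n/3$ neighbours in $X$ in the graph $H$.

Suppose that $\sum_Yf=0$. The edges between $X$ and $Y$ give
\[
\cE(f)\;\geq\;q\,\|f\|_X^2+|X|\,\|f\|_Y^2\;\geq\;q\,\|f\|_{X\cup Y}^2 .
\]
Inequality \eqref{eq:Z} holds here for the same reason as before, and it gives $\|f\|_Z^2\leq o(1)\,\cE(f)/q$. Hence $a(H)\geq(1-o(1))q$, and the result follows from \eqref{eq:exc2} and \eqref{eq:q}.

\medskip\noindent\underline{Case 2}: Each of $G$ and $\oG$ has fewer than $q$ remote vertices.

Use Theorem~\ref{thm:core} to choose $H$ with an $r$-core $W$. Let $R$ be the set of remote vertices of $H$ in $B=V\setminus W$. Since $n/r=o(n^{3/4})$, Lemma~\ref{lem:tau}(iv) leaves us to bound $\sum_{x\in B}d_x\rho_x$.

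By Lemma~\ref{lem:tau}(i), we have $\rho_x\leq5$ if $x\in W$ or $d_x\geq4r$. This covers the hubs. Every other vertex outside $R$ is adjacent to a hub. So $\rho_x\leq(\sqrt5+1)^2\leq16$ for all $x\notin R$, and $\rho_x\leq25$ whenever $x$ has a neighbour outside $R$. Using Lemma~\ref{lem:tau}(i) again when $d_x\geq4r$, we see that $d_x\rho_x=O(r)$ for all such $x\in B$. Together these vertices contribute $O(r^2)=o(n^{3/4})$.

The remaining vertices lie in $R$ and have all their neighbours in $R$. We may assume that $R$ is not empty. Let $\ell$ be the largest distance from a vertex of $R$ to $V\setminus R$. Then $\rho_x\leq(\sqrt\ell+4)^2$ on $R$. A shortest path that realizes this distance is induced and contains $\ell$ vertices of $R$, and no other vertex is adjacent to more than three of them. Hence $2|E(H[R])|\leq(q-\ell)^2+6q$. The remaining vertices therefore contribute at most
\[
(\sqrt\ell+4)^2\left((q-\ell)^2+6q\right)\;=\;\ell(q-\ell)^2+O(q^{5/2})\;\leq\;\frac{4q^3}{27}+O(q^{5/2}).
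\]
(The same optimization gives the maximum hitting time in \cite{BW}.) The result follows from \eqref{eq:q}.
\end{proof}

\section{Examples: windmills, lollipops, and a blown-up bull}\label{sec:examples}

We first show that Theorem~\ref{thm:main}(b) is nearly attained for every $n$. Join one vertex to a disjoint union of $\lfloor\sqrt{N/2}\rfloor$ cliques of total order $N$, whose orders differ by at most one. The resulting graph $H$ has a disconnected complement. Every clique vertex $u$ has $d_u=\sqrt{2n}+O(1)$ and $|d_u-\bar d|\leq1$. By Taylor's theorem, replacing each $d_u$ by $\bar d$ in \eqref{eq:Kcliques} changes the value by $O(N/\bar d^{\,3}+1/\bar d)=O(n^{-1/2})$. The last term of \eqref{eq:kappa} is also $O(n^{-1/2})$. Together with Theorem~\ref{thm:main}, this gives the answer to Problem~\ref{prob}.

\begin{corollary}
The maximum of $\min\{\cK(G),\cK(\oG)\}$ over all graphs $G$ on $n$ vertices is
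\[
2n-2\sqrt{2n-1}-O(n^{-1/2}).
\]
For $n\geq n_0$, the value $2n-2\sqrt{2n-1}$ is attained exactly when $G$ or $\oG$ is $\Wd(k,2k-2)$ for some $k$.
\end{corollary}

The next construction modifies the complete bipartite graph with an attached lollipop from \cite{KM}. For Kemeny's constant we need many parts instead of two.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:connected}]
Let $n$ be large, let $q$ be as in \eqref{eq:q}, and put $p=\lfloor2q/3\rfloor$. Let $m$ be either $\lfloor\sqrt n\rfloor$ or $\lfloor n/3\rfloor$. Let $J$ be the complete multipartite graph on $n-q$ vertices with $b=\lfloor(n-q-1)/m\rfloor$ \emph{full} parts of size $m$ and one further part, which is not empty. Form $G$ by linking a vertex of the further part to a vertex of a new clique $K_p$ by a path with $q-p$ internal vertices. We call the $q$ vertices outside $J$ the \emph{lollipop}.

The graph $G$ is connected. In $\oG$, the vertices of $K_p$ are adjacent to all of $J$, and every lollipop vertex is adjacent to all the full parts. So $\oG$ is connected too.

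Let $f$ equal $1$ on $K_p$, equal $0$ on $J$, and be linear along the path. In $G$ we have $\cE(f)=1/(q-p+1)$ and $\vol(V)=\Theta(n^2)$. Hence
\[
\frac1{\Gap(G)}\;\geq\;\frac{\cD(f-\pi(f))}{\cE(f)}\;\geq\;(q-p+1)\left(p(p-1)-O(q^4/n^2)\right)\;=\;(1-o(1))\,\frac{4q^3}{27}.
\]
By \eqref{eq:excess}, \eqref{eq:mixlower} and \eqref{eq:q}, we get $\cK(G)\geq n+(\gamma-o(1))n^{3/4}$ and $\tmix(G)=\Omega(n^{3/4})$ for both choices of $m$.

In $\oG$, each full part is a clique whose outside neighbours are exactly the lollipop vertices. Consider the functions that are constant on each full part, vanish elsewhere, and sum to zero. They show that $(m-1)/(m-1+q)$ is an eigenvalue of the walk on $\oG$ with multiplicity at least $b-1$. For $m=\lfloor\sqrt n\rfloor$, this gives
\[
\Exc(\oG)\;\geq\;\frac{(b-1)(m-1)^2}{q\,(m-1+q)}\;=\;(1-o(1))\,\frac nq\;=\;(\gamma-o(1))\,n^{3/4}.
\]
For $m=\lfloor n/3\rfloor$ we have $b=2$. Then $\Gap(\oG)=O(q/n)$, and so $\tmix(\oG)=\Omega(n^{3/4})$.
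\end{proof}

Finally, an example of Bollob\'as and Gy\'arf\'as \cite{BG} shows that Theorem~\ref{thm:core} is optimal. Let $n\geq6p$, and partition $V$ into sets $A_1,\ldots,A_4$ of size $p$ and a set $A_5$. Let $G$ consist of all edges between $A_i$ and $A_j$ for $ij\in\{12,23,34,25,35\}$. In $G$, the set $A_2$ separates $A_1$ from $A_5$, and $A_3$ separates $A_4$ from $A_5$. In $\oG$, the set $A_4$ separates $A_2$ from $A_5$, and $A_1$ separates $A_3$ from $A_5$. Any set $W$ of more than $n-2p$ vertices meets each of $A_1\cup A_4$, $A_2\cup A_3$ and $A_5$. Hence both $G[W]$ and $\oG[W]$ have algebraic connectivity at most $p$. Taking $p=r$ shows that the leading term $r$ cannot be increased. Taking $p=r-1$ shows that, for $n>2500r^3$, the number $2(r-1)$ cannot be decreased.

\end{document}
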